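\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Non-Archimedean Rigidity by Reduction]{Non-Archimedean Rigidity of Polynomial Julia Sets by Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calJ$ be a polynomial Julia set with more than one point, over a non-Archimedean field of residue characteristic $0$. Gong--Yap proved that the polynomials with Julia set $\calJ$ are, up to symmetries of $\calJ$, the iterates of a single one. We give a short elementary proof, which compares two polynomials through their reductions at one well-chosen scale. The same argument proves the conjecture of Gong--Yap on tame polynomials in positive residue characteristic.
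\end{abstract}

\maketitle

\section{Introduction}
\textbf{Standing assumptions}. The field $k$ is algebraically closed and complete for a non-trivial non-Archimedean absolute value. Its residue field $\wt k$ has characteristic $0$, except in Theorem~\ref{thm: tame}, \S\ref{sec: questions} and Section~\ref{sec: tame}. Julia sets are attached only to polynomials of degree at least $2$, and $f^n,g^n,h^n$ denote iterates.

\subsection{Polynomials with a common Julia set}
A polynomial $f\in k[z]$ of degree at least $2$ has a Julia set $\calJ_f$, an equilibrium measure $\mu_f$ and a Green function $G_f$ on the Berkovich line, as well as a formal B\"ottcher coordinate $\phi_f$ at $\infty$. One would like to know how much of $f$ these objects remember. Over $\mathbb{C}$, this was studied by Baker--Eremenko \cite{BE87} and Beardon \cite{Bea92}, and settled by Schmidt--Steinmetz \cite{SS95}. Over $k$, one has to exclude \emph{potential good reduction}, the case where $\calJ_f$ is a single point. Write $\Aut(\calJ)$ for the group of affine maps preserving $\calJ$. Our purpose is to give a simple proof of the following result \cite[Theorem~1.1]{GY26}.

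\begin{theorem}[Gong--Yap]\label{thm: main}
Suppose that $\wt k$ has characteristic $0$. Let $\calJ$ be the Julia set of a polynomial over $k$ without potential good reduction, and let $g$ have least degree among the polynomials with Julia set $\calJ$. For $f\in k[z]$ of degree $d\ge2$, the following are equivalent:
\begin{enumerate}
\item $f=\sigma\circ g^n$ for some $n\ge1$ and $\sigma\in\Aut(\calJ)$;
\item $\calJ_f=\calJ$;
\item $\mu_f=\mu_g$;
\item $G_f=G_g$;
\item $\phi_f=\lambda\phi_g$ for some root of unity $\lambda$.
\end{enumerate}
\end{theorem}

The original proof builds a simplicial tree in the manner of DeMarco--McMullen \cite{DM08}. For two polynomials of equal degree, it bounds the distortion of edge lengths along chains of vertices, finds small disks by a theorem of Favre on repelling cycles, and applies Newton's identities. Unequal degrees are treated by passing to $\mathbb{C}$ and invoking both \cite{SS95} and the Fatou--Julia--Ritt classification of commuting polynomials. More recently, Ji--Yap \cite{JY26} proved a rigidity theorem for rational maps with positive Lyapunov exponent, by a method which rests on the ergodic theory of Favre--Rivera-Letelier.

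We use none of these tools. Apart from textbook facts on Green functions, B\"ottcher coordinates and images of disks, everything we need is proved below. The proof also shows exactly where the residue characteristic matters, and this yields \cite[Conjecture~1.8]{GY26}. Call a polynomial \emph{tame} if the degree with which it maps any disk onto its image is nonzero in $\wt k$; see \cite{Tru14} and \cite[\S4.3.1]{GY26} for equivalent definitions.

\begin{theorem}\label{thm: tame}
Let $k$ and $\wt k$ have arbitrary characteristic. Let $\calJ$ be the Julia set of a tame polynomial without potential good reduction, and let $g$ have least degree among the polynomials with Julia set $\calJ$. Then every polynomial with Julia set $\calJ$ equals $\sigma\circ g^n$ for some $n\ge1$ and $\sigma\in\Aut(\calJ)$.
\end{theorem}

Gong--Yap go on to deduce uniform bounds on common preperiodic points from Theorem~\ref{thm: main}. We do not revisit that deduction.

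\subsection{Strategy of the proof}
Take two polynomials of equal degree with Julia set $\calJ$. After composing on the left with affine maps, they become monic polynomials $A,B$ vanishing at a common point $x_0\in\calJ\cap k$, and we want $A=B$. If $A\ne B$, decrease $s$ from $+\infty$ until the reductions $\wt A,\wt B$ first differ on one of the disks forming $\{|A|\le s\}$. At that moment they still have the same leading term on every disk. Equality of the Green functions gives on each disk an identity
\[
u\circ\wt A=v\circ\wt B\qquad\text{in }\wt k[z],
\]
where $u,v$ do not depend on the disk. In characteristic $0$, it forces $\wt A-\wt B$ to be a constant determined by $u$ and $v$. This constant is zero on the disk containing $x_0$, hence on all of them, which is a contradiction. For unequal degrees, one escaping critical point shows that $\deg g$ divides $\deg f$, and we then split off factors $g$ from $f$ one at a time.

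Several ingredients are borrowed. As in \cite{GY26}, we start from a classical Julia point, treat equal degrees first, and then compare $f\circ g$ with $g\circ f$; the last step goes back to the complex case \cite{BE87,Bea92}. Our algebraic tool is a classical lemma of Engstrom \cite{Eng41} and Levi \cite{Lev42}. Over $\mathbb{C}$, Pakovich \cite{Pak08} already reduced the study of shared preimages of compact sets to identities between composite polynomials, which he obtained from polynomials of least deviation. The new step here is the choice of a scale at which such identities hold over $\wt k$ and can be compared between disks.

\subsection{Further questions}\label{sec: questions}
If $\wt k$ has characteristic $p$ and $u=v=z^p-z$, the identity above no longer determines $\wt A-\wt B$. Our method therefore leaves open \cite[Conjecture~1.9]{GY26}, in which tameness is replaced by finiteness of $\Aut(\calJ)$.

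\section{Green functions and B\"ottcher coordinates}

\subsection{Green functions}\label{sec: green}
We refer to \cite[Chapter~10]{BR10} and \cite[\S2.3]{FG22} for the following facts. For $f$ of degree $d\ge2$, the function
\[
G_f=\lim_{n\to\infty}d^{-n}\log^+|f^n|
\]
is continuous on $\mathbb{A}^{1,\an}_k$, vanishes on $\calJ_f$, and satisfies $G_f\circ f=dG_f$. The difference $G_f-\log^+|z|$ is bounded, and is constant near $\infty$. The Laplacian of $G_f$ on $\mathbb{A}^{1,\an}_k$ is $\mu_f$, whose support is $\calJ_f$. If $f$ is monic with coefficients of absolute value at most $1$, then $\calJ_f$ is a single point.

For any two polynomials $f,g$ of degree at least $2$, it follows that
\begin{equation}\label{eq: potential}
G_f=G_g\iff\mu_f=\mu_g\iff\calJ_f=\calJ_g.
\end{equation}
Indeed, the implications from left to right are clear. If $\calJ_f=\calJ_g$, then $G_f-G_g$ is continuous on $\mathbb{P}^{1,\an}_k$, zero on $\calJ_f$ and harmonic elsewhere, so it vanishes by the maximum principle \cite[Chapter~7]{BR10}.

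Fix $g$, put $G=G_g$ and $\calJ=\calJ_g$, and define
\[
\calS=\{P\in k[z]\text{ nonconstant}\mid G\circ P=(\deg P)\,G\}.
\]

\begin{lemma}\label{lem: semigroup}
Let $P$ be a nonconstant polynomial.
\begin{enumerate}
\item If $Q\in\calS$, then $P\in\calS$ if and only if $P\circ Q\in\calS$.
\item If $\deg P\ge2$, then $P\in\calS$ if and only if $\calJ_P=\calJ$.
\item If $\deg P=1$, then $P\in\calS$ if and only if $P\in\Aut(\calJ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $Q$ is surjective. Since $G-\log^+|z|$ is bounded, we may replace $\log^+|\cdot|$ by $G$ in the definition of $G_P$. Hence $P\in\calS$ if and only if $G_P=G$, and (2) follows from \eqref{eq: potential}. For (3), apply \eqref{eq: potential} to $P^{-1}\circ g\circ P$, which has Green function $G\circ P$ and Julia set $P^{-1}(\calJ)$.
\end{proof}

\subsection{B\"ottcher coordinates}
A B\"ottcher coordinate of $f$ is a formal series $\phi_f=\alpha z+\alpha_0+\alpha_1z^{-1}+\cdots$ over $k$ with $\alpha\ne0$ and $\phi_f\circ f=(\phi_f)^d$. It exists, is invertible under composition, and is unique up to multiplication by a $(d-1)$st root of unity \cite[\S2.5]{FG22}. For monic $f$, one may take the $z^{-1}$-adic limit
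\begin{equation}\label{eq: bottcher}
\phi_f=\lim_{n\to\infty}z\bigl(f^n(z)/z^{d^n}\bigr)^{1/d^n},
\end{equation}
where the roots are chosen with constant term $1$.

\section{Reductions and decompositions of polynomials}\label{sec: algebra}

\subsection{Reductions}
Let $\bar D(x,r)=\{z\in k\mid |z-x|\le r\}$. For a nonzero polynomial $H=\sum c_i(z-x)^i$ and $r>0$, set
\[
\|H\|_{x,r}=\sup_{\bar D(x,r)}|H|=\max_i|c_i|r^i,\qquad \|H\|=\|H\|_{0,1}.
\]
If $H(x)=0$, then $H$ maps $\bar D(x,r)$ onto $\bar D(0,\|H\|_{x,r})$ \cite[Chapter~3]{Ben19}, and $r\mapsto\|H\|_{x,r}$ is an increasing homeomorphism of $(0,\infty)$ which maps $|k^\times|$ onto itself.

When $\|H\|\le1$, we write $\wt H\in\wt k[z]$ for the reduction of $H$. If $\|H\|=1$, factoring $H$ shows that every root of $\wt H$ lifts to a root of $H$. For any $H\neq0$, we let $[H]$ be the monic polynomial proportional to the reduction of $H/c$, where $|c|=\|H\|$. Note that if $\|A\|\le1$ and $\wt A$ is nonconstant, then
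\begin{equation}\label{eq: compose}
\|H\circ A\|=\|H\|\quad\text{and}\quad [H\circ A]\text{ is proportional to }[H]\circ\wt A.
\end{equation}

\begin{lemma}\label{lem: reduction}
If $\log^+|H_1|=\log^+|H_2|$ on $k$ and $\|H_1\|>1$, then $[H_1]=[H_2]$.
\end{lemma}

\begin{proof}
Let $|x|\le1$, and let $m_j$ be the order of vanishing of $[H_j]$ at $\wt x$. For all $r\le1$ close to $1$, we have $\|H_j\|_{x,r}=\|H_j\|r^{m_j}$. For such $r$ the norm $\|H_1\|_{x,r}$ exceeds $1$, so it equals $\|H_2\|_{x,r}$ by hypothesis. Thus $m_1=m_2$ at every point of $\wt k$.
\end{proof}

\subsection{Decompositions}
The next lemma is due to Engstrom \cite{Eng41} and Levi \cite{Lev42}. We prove it by the degree count used for $\deg A=\deg B$ in \cite[\S4]{WZ12}.

\begin{lemma}\label{lem: engstrom}
Let $U,V,A,B$ be nonconstant polynomials over a field $F$ with $U\circ A=V\circ B$. If $\deg U\neq0$ in $F$ and $\deg B$ divides $\deg A$, then $A=W\circ B$ for some $W\in F[z]$.
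\end{lemma}

\begin{proof}
Choose $W$ so that $R=A-W\circ B$ has least degree, and suppose that $R\ne0$. Then $\deg B\nmid\deg R$, as otherwise we could cancel the leading term of $R$. In particular $\deg R<\deg A$. By Taylor expansion, the polynomial
\[
U\circ A-U\circ(A-R)=(V-U\circ W)\circ B
\]
has the same degree as $(U'\circ A)R$, namely $(\deg U-1)\deg A+\deg R$. This number is not divisible by $\deg B$, a contradiction.
\end{proof}

\section{Non-Archimedean Rigidity}\label{sec: rigidity}
In this section $g$ is a polynomial of degree $e\ge2$ without potential good reduction, and $G,\calJ,\calS$ are as in \S\ref{sec: green}. Minimality of $e$ is used only in the proof of Theorem~\ref{thm: main} at the end.

\subsection{Normalization}\label{sec: normal}
Theorem~\ref{thm: main} is invariant under affine conjugation, so we may move a fixed point of $g$ to $0$. As $g$ is not conjugate to $z^e$, it has a nonzero root, and we rescale so that $1$ is a root of largest absolute value. Then
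\[
g(z)=a\prod_{i=1}^e(z-z_i),\qquad |z_i|\le1,\qquad g(0)=g(1)=0.
\]
We have $|a|>1$. Otherwise, for $b^{e-1}=a$, the conjugate $b\,g(z/b)=\prod(z-bz_i)$ would have a single point as its Julia set.

Put $\gamma=\log|a|/(e-1)>0$. Then $\log^+|g(z)|+\gamma\le e(\log^+|z|+\gamma)$, with equality if $|z|>1$. Iterating gives $G(z)\le\log^+|z|+\gamma$, again with equality if $|z|>1$. Hence $\log^+|z|=\max\{G(z)-\gamma,0\}$, and so
\begin{equation}\label{eq: modulus}
\log^+|P|=\max\{(\deg P)\,G-\gamma,\,0\}\qquad\text{for all }P\in\calS.
\end{equation}

We need an escaping critical point and a classical Julia point. Both are known to exist (compare the proofs of \cite[Theorem~7.1]{BIJL14} and \cite[Lemma~5.6]{GY26}), and both can be found by counting the roots of a derivative.

\begin{lemma}\label{lem: critical}
There is a critical point $c$ of $g$ with $G(c)>0$.
\end{lemma}

\begin{proof}
The polynomial $[g]$ has degree $e$ and at least two distinct roots. Its roots therefore account for at most $e-2$ of the $e-1$ roots of $[g]'$, counted with multiplicity. Lift a remaining root to a root $c$ of $g'/a$. Then $|g(c)|=|a|>1$, so $G(c)>0$.
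\end{proof}

\begin{lemma}\label{lem: juliapoint}
There is $w\in k$ such that, for every $r>0$, some $n\ge1$ satisfies $|g^n(w)|\le1<\|g^n\|_{w,r}$.
\end{lemma}

\begin{proof}
Let $\theta=|a|^{-1/e}<1$. Starting from $w_0=0$ and $r_0=1$, we construct nested disks $\bar D(w_n,r_n)$ with
\[
g^n(w_n)=0,\qquad\|g^n\|_{w_n,r_n}=1,\qquad r_{n+1}\le\theta r_n.
\]
By completeness they have a common point $w$, and any $n\geq 1$ with $r_n<r$ is then as required.

Given the $n$th disk, choose $\rho\in k$ with $|\rho|=r_n$ and set $H(z)=g^n(w_n+\rho z)$. Then $\wt H$ has some degree $\delta\ge1$. For some $i\in\{0,1\}$ the polynomial $\wt H-i$ has a simple root, since otherwise $\wt H'\neq0$ would have at least $\delta/2+\delta/2$ roots counted with multiplicity. Lift it to a root $y$ of $H-i$. As $|H'(y)|=1=\|H\|$, the map $H$ sends $\bar D(y,\theta)$ onto $\bar D(i,\theta)$. The point $w_{n+1}=w_n+\rho y$ thus satisfies $g^{n+1}(w_{n+1})=g(i)=0$ and
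\[
\|g^{n+1}\|_{w_{n+1},\theta r_n}=\|g\|_{i,\theta}\ge|a|\theta^e=1.
\]
So the radius $r_{n+1}$ at which this norm equals $1$ is at most $\theta r_n$.
\end{proof}

\subsection{Rigidity in equal degrees}
The heart of the proof is the following form of \cite[Theorem~5.4]{GY26}.

\begin{theorem}\label{thm: samedegree}
If $P,Q\in\calS$ have the same degree, then $P=\sigma\circ Q$ for some $\sigma\in\Aut(\calJ)$.
\end{theorem}

\begin{proof}
Take $w$ from Lemma~\ref{lem: juliapoint} and $x_0\in k$ with $P(x_0)=w$. Write $P=L\circ A$ and $Q=M\circ B$, where $L,M$ are affine and $A,B$ are monic with $A(x_0)=B(x_0)=0$. Note that $L(0)=w$. It suffices to prove $A=B$, for then $\sigma=L\circ M^{-1}$ lies in $\Aut(\calJ)$ by Lemma~\ref{lem: semigroup}. Suppose that $A\ne B$.

\smallskip
\noindent\emph{Step 1. Choice of scale.} Consider the pairs $(x,r)$ with $A(x)=0$, $r>0$ and
\begin{equation}\label{eq: bad}
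\|A-B\|_{x,r}\ge\|A\|_{x,r}.
\end{equation}
Since $\deg(A-B)<\deg A$, there is a root of $A$ at which $A-B$ has lower order than $A$, and there \eqref{eq: bad} holds for small $r$. For the same reason, \eqref{eq: bad} fails at every root for large $r$. By continuity, one of these pairs, say $(x_1,r_*)$, maximizes $\|A\|_{x,r}$. Call the maximum $s$.

At $x_1$, the inequality \eqref{eq: bad} fails for $r>r_*$ and is an equality for $r=r_*$. Just to the right of $r_*$, its two sides are therefore of the form $|b|r^i$ and $|b'|r^j$ with $b,b'\in k^\times$ and $i<j$. Hence $r_*=|b/b'|^{1/(j-i)}$ lies in $|k^\times|$, and so does $s$.

Choose $\beta\in k$ with $|\beta|=s$. For each root $x$ of $A$, choose $\rho_x\in k^\times$ with $\|A\|_{x,|\rho_x|}=s$, and set
\[
A_x(z)=\beta^{-1}A(x+\rho_xz),\qquad B_x(z)=\beta^{-1}B(x+\rho_xz).
\]
Then $\|A_x\|=1$ and $A_x(0)=0$, so $\wt A_x$ has some degree $\delta\ge1$. By maximality of $s$,
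\[
\|A_x-B_x\|_{0,r}<\|A_x\|_{0,r}=r^\delta\qquad\text{for all $r>1$ close to $1$}.
\]
Thus all coefficients of $A_x-B_x$ have absolute value at most $1$, and those in degrees $\ge\delta$ have absolute value less than $1$. In other words, \emph{$\wt A_x$ and $\wt B_x$ are nonconstant and have the same leading term}. On the other hand, \eqref{eq: bad} gives $\wt A_{x_1}\ne\wt B_{x_1}$.

\smallskip
\noindent\emph{Step 2. Comparison of the reductions.} Set
\[
U(z)=g^n(L(\beta z)),\qquad V(z)=g^n(M(\beta z)),
\]
where $n$ is chosen by Lemma~\ref{lem: juliapoint} so that $|U(0)|\le1<\|U\|$. Then $[U]$ vanishes at $0$, so its degree $N$ is positive. For each root $x$ of $A$, we have
\[
U\circ A_x(z)=(g^n\circ P)(x+\rho_xz),\qquad V\circ B_x(z)=(g^n\circ Q)(x+\rho_xz).
\]
The polynomials $g^n\circ P$ and $g^n\circ Q$ belong to $\calS$ and have equal degrees, so \eqref{eq: modulus} gives $\log^+|U\circ A_x|=\log^+|V\circ B_x|$. By \eqref{eq: compose} and Lemma~\ref{lem: reduction}, $[U]\circ\wt A_x$ and $[V]\circ\wt B_x$ are proportional. Since $[U],[V]$ are monic and $\wt A_x,\wt B_x$ have the same leading term, we get $\deg[V]=N$ and
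\[
[U]\circ\wt A_x=[V]\circ\wt B_x.
\]
Lemma~\ref{lem: engstrom} and the equality of leading terms now give $\wt A_x=\wt B_x+t_x$ with $t_x\in\wt k$, whence $[U](z+t_x)=[V](z)$. Comparing coefficients of $z^{N-1}$ shows that $Nt_x$, and therefore $t_x$, does not depend on $x$. But $t_{x_0}=0$ because $A_{x_0}(0)=B_{x_0}(0)=0$, whereas $t_{x_1}\ne0$ by Step~1. This is a contradiction.
\end{proof}

\subsection{Symmetries of the Julia set}

\begin{lemma}\label{lem: symmetry}
For every $\sigma\in\Aut(\calJ)$, there is a root of unity $\zeta$ with $\phi_g\circ\sigma=\zeta\phi_g$.
\end{lemma}

\begin{proof}
This statement and Theorem~\ref{thm: samedegree} are invariant under conjugation, so for this proof we take $g$ monic with no term in $z^{e-1}$. Write $\sigma(z)=\zeta z+b$. By Theorem~\ref{thm: samedegree}, $g\circ\sigma=\tau\circ g$ with $\tau\in\Aut(\calJ)$, and the coefficient of $z^{e-1}$ gives $b=0$. So every element of $\Aut(\calJ)$ fixes $0$. Applying this to $\tau$, we obtain $g(\zeta z)=\zeta^eg(z)$. As $g\ne z^e$, the number $\zeta$ is a root of unity. By induction $g^n(\zeta z)=\zeta^{e^n}g^n(z)$, and \eqref{eq: bottcher} gives $\phi_g(\zeta z)=\zeta\phi_g(z)$.
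\end{proof}

\subsection{Rigidity in arbitrary degrees}

\begin{lemma}\label{lem: degrees}
If $f\in\calS$ has degree $d\ge2$, then $d^i=e^j$ for some integers $i,j\ge1$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{lem: critical}. Given $n\ge0$, choose $x$ with $g^n(x)=c$. For every $m$, the point $x$ is critical for $f^m\circ g^{n+1}$, hence for $g^{n+1}\circ f^m$ by Theorem~\ref{thm: samedegree}. As $G(f^m(x))=d^me^{-n}G(c)\to\infty$, the point $f^m(x)$ is not critical for $g^{n+1}$ when $m$ is large. So $x$ is critical for $f^m$, which means that $f^{l}(x)$ is critical for $f$ for some $l=l(n)\geq 0$.

The numbers $d^{l(n)}e^{-n}G(c)$, for $n\ge0$, are thus values of $G$ at the finitely many critical points of $f$. Two of them coincide, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By \eqref{eq: potential} and Lemma~\ref{lem: semigroup}, each of (2), (3) and (4) is equivalent to $f\in\calS$.

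\smallskip
\noindent\emph{$f\in\calS$ implies (1).} We show by induction on $d=\deg f\geq1$ that each $f\in\calS$ equals $\sigma\circ g^n$ with $n\ge0$ and $\sigma\in\Aut(\calJ)$. The case $d=1$ is Lemma~\ref{lem: semigroup}(3). If $d\ge2$, then $\calJ_f=\calJ$, so $d\ge e$ by minimality. By Lemma~\ref{lem: degrees}, $d^i=e^j$ with $j\ge i\geq1$. Thus $e^i\mid d^i$, and so $e\mid d$. Theorem~\ref{thm: samedegree} gives
\[
g\circ f=(\tau\circ f)\circ g
\]
for some affine $\tau$, so $f=f_1\circ g$ by Lemma~\ref{lem: engstrom}. By Lemma~\ref{lem: semigroup}(1) we have $f_1\in\calS$, and the induction hypothesis applies to $f_1$.

\smallskip
\noindent\emph{(1) implies (5).} By Lemma~\ref{lem: symmetry}, $\phi_g\circ f=\zeta(\phi_g)^d$ for a root of unity $\zeta$. If $\lambda^{d-1}=\zeta$, then $\lambda\phi_g$ is a B\"ottcher coordinate of $f$, and (5) follows from uniqueness.

\smallskip
\noindent\emph{(5) implies $f\in\calS$.} We have $\phi_g\circ f=\zeta(\phi_g)^d$, where $\zeta=\lambda^{d-1}$ is a root of unity. Choose $i,j\ge1$ with $\zeta^{e^{i+j}}=\zeta^{e^i}$, and put $P=g^i\circ f$. Then
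\[
\phi_g\circ g^j\circ P=\zeta^{e^i}(\phi_g)^{de^{i+j}}=\phi_g\circ P\circ g^j,
\]
so $P$ commutes with $g^j$. Since $\log^+|P|-de^i\log^+|z|$ is bounded, we conclude that
\[
e^i\,G\circ f=G\circ P=\lim_{n\to\infty}e^{-jn}\log^+|P\circ g^{jn}|=de^i\,G.\qedhere
\]
\end{proof}

\section{Rigidity for tame polynomials}\label{sec: tame}

\begin{proof}[Proof of Theorem~\ref{thm: tame}]
Nothing in \S\ref{sec: green} or Section~\ref{sec: algebra} depends on the characteristic. Let $h$ be a tame polynomial with Julia set $\calJ$. Its iterates are tame, and it defines the same $G$ and $\calS$ as $g$. We repeat \S\ref{sec: normal} and the proof of Theorem~\ref{thm: samedegree} with $h$ in place of $g$. The residue characteristic was used there only to know that the following integers are nonzero in $\wt k$:
\begin{enumerate}
\item the degree of $[h]$ and the multiplicities of its roots, in Lemma~\ref{lem: critical};
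\item the degree of $\wt H$, in Lemma~\ref{lem: juliapoint};
\item the degree $N$ of $[U]$, in Theorem~\ref{thm: samedegree}.
\end{enumerate}
The integers in (1) are degrees of $h$ on the closed unit disk and on open disks of radius $1$. Those in (2) and (3) are degrees of iterates of $h$ on closed disks. All three results therefore remain valid.

Lemma~\ref{lem: degrees} also holds with $h$ in place of $g$. To allow for inseparable $f$, call a point critical when the local multiplicity there exceeds the inseparable degree of the polynomial. A polynomial has finitely many such points. Since multiplicities and inseparable degrees are multiplicative, $x$ is critical for $P\circ Q$ exactly when $x$ is critical for $Q$ or $Q(x)$ is critical for $P$. The proof uses no other property of critical points.

Hence, for every $f\in\calS$ of degree at least $2$, some positive power of $\deg f$ is a power of $\deg h$. In particular $\deg g\ne0$ in $k$, and $\deg f$ and $\deg g$ have a common positive power. The induction proving that $f\in\calS$ implies (1) in Theorem~\ref{thm: main} now applies without change.
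\end{proof}

\end{document}
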